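\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\HH}{\widetilde{H}^0_1}
\newcommand{\GG}{\widetilde{G}}
\newcommand{\E}{\mathrm{E}}
\begin{document}

\begin{center}
{\Large\sf Exact sum rules for long-lived Higgsino pairs\\[1mm]
decaying within the LHC detectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pairs of long-lived neutral Higgsinos, each decaying into a gravitino and a $Z$ or Higgs boson, are studied.
The cross sections $\sigma_1$ and $\sigma_2$ for at least one and for two decays in a fiducial volume have been proposed as probes of their mass and lifetime, through $\sigma_1^2/\sigma_2$ and $\sigma_1/\sigma_2$.
The first variable is only approximately independent of the lifetime, and both need a model of the production.
It is shown that both limitations disappear when each decay is given a weight linear in the decay length and in the boson momentum.
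The lifetime and the total cross section, including pairs that escape unseen, then follow in closed form.
The formulae are exact for every lifetime and every joint distribution of the Higgsino momenta, and require no timing information.
Their statistical error is derived for an ideal detector.
At long lifetimes it scales as the inverse square root of the number of double decays, which is optimal up to an explicit factor when the cross section is unknown, and parametrically smaller than the error of a fit to the decay-length distribution.
\end{abstract}

{\noindent\bf Introduction.}
The absence of superpartners at the LHC has drawn attention to supersymmetric spectra in which only the Higgsinos are light.
With gauge-mediated supersymmetry breaking, as in Ref.~\cite{Fukuda}, the lightest Higgsino $\HH$ is the next-to-lightest superpartner (NLSP), and its decay length can far exceed the size of a detector.
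Its lifetime would reveal the scale of supersymmetry breaking, and its production cross section would test its identity.
The two are hard to separate, because most NLSPs escape and cannot be counted~\cite{Ishiwata}.

Several strategies exist.
The decay kinematics can be reconstructed from displaced vertices and timing~\cite{Kawagoe,Meade,Cottin,Flowers}.
The lifetime can be fitted to the distribution of decay lengths or times, with boosts taken from a model or from the data~\cite{Kawagoe,Meade,Banerjee}, but this distribution loses its sensitivity at long lifetimes.
The decay rate in the detector can be used instead, if the number and the spectrum of the produced NLSPs are known~\cite{Kawagoe,Ishiwata}.
Finally, events with one and two decays can be compared, as was done for a linear collider in Ref.~\cite{Ambrosanio}.
The work closest to ours is that of Borzumati, Hagiwara, Mawatari, Yamada and Yamashita~\cite{BHMYY}.
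They found numerically that, for Drell--Yan production at the LHC, $\sigma_1^2/\sigma_2$ is nearly independent of the lifetime and thus measures the mass, whereas $\sigma_1/\sigma_2$ mainly measures the lifetime.

Here we replace these two variables by exact ones, which need no production model.
We borrow three ideas: double tagging~\cite{MarkIII}, weights that compensate for unequal detection probabilities~\cite{HT,Huggins}, and the integration by parts of Stein's method of moments~\cite{Ebner,Fischer}.
In Ref.~\cite{Fischer} the test functions vanish on the boundary of the observed region, so that the normalization drops out.
We keep the boundary term at the primary vertex, and this term counts the escaping particles.
To our knowledge, the resulting sum rules for pairs with unmeasured boosts are new.

In what follows we specify the framework and show what event counts alone cannot determine.
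We then derive the sum rules and their statistical errors, discuss event selection, and close with a summary.
All results are analytic; no simulation has been performed.

{\noindent\bf Nearly-pure Higgsinos.}
We adopt the simplified model of Ref.~\cite{BHMYY}.
The heavier Higgsinos decay promptly, so that every event contains two NLSPs emerging from the primary vertex.
Each decays as $\HH\to X\GG$, with $X=Z,h$ treated as narrow.
We set $c=1$ and call $m$ and $\tau$ the NLSP mass and lifetime.
For large $\tan\beta$ these are related to the supersymmetry-breaking parameter $\langle F\rangle$ by~\cite{BHMYY}
\begin{equation}
\tau\simeq 57\,{\rm m}\left(\frac{500\,{\rm GeV}}{m}\right)^{5}
\left(\frac{\sqrt{\langle F\rangle}}{\sqrt3\times10^7\,{\rm GeV}}\right)^{4}.
\label{eq:F}
\end{equation}

We denote by $\omega$ the production configuration, {\it i.e.} the momenta of the two NLSPs and of all prompt particles.
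Its distribution is arbitrary.
The average over $\omega$ is written $\langle\cdots\rangle$, and the average over the decays at fixed $\omega$ is written $\E[\cdots]$.
An NLSP has direction $\mathbf n$ and boost factor $b=\beta\gamma>0$.
Our assumptions are the following.

{\bf i}) At fixed $\omega$ the two decays are independent.
The decay length $l$ has density $\mu e^{-\mu l}$, with $\mu=1/(b\tau)$, and is independent of the decay channel and angles.

{\bf ii}) The boson is emitted isotropically in the NLSP rest frame.

{\bf iii}) The fiducial volume is $l<L(\mathbf n)$, with $L$ bounded above and away from zero.
For each decay inside it, the vertex, the type of boson and its momentum $\mathbf q$ are measured.

Assumption ii) is a property of the model.
When a spin-$1/2$ Majorana fermion decays into another one and a self-conjugate boson, CPT invariance makes the angular distribution isotropic at leading order, for any polarization of the parent; if CP is conserved this holds to all orders~\cite{Balantekin}.
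The result applies here, since the gravitino couples through its Goldstino component.
The decay matrix is then proportional to the identity in the NLSP spin, so that spin correlations do not spoil i).
Assumption iii) is an idealization, to which we return later.
An example of volume is the cylinder of Ref.~\cite{BHMYY}, $1.5\,$m in radius and $6.4\,$m long.

Let $q_X$, $E_X$ and $v_X=q_X/E_X$ be the momentum, energy and velocity of the boson in the NLSP frame, and $\theta$ its angle to $\mathbf n$ there.
Since the vertex gives $\mathbf n$, the laboratory components
\begin{equation}
q_\parallel=bE_X+\gamma q_X\cos\theta,\qquad q_\perp=q_X\sin\theta
\end{equation}
are both measured.
The use of $q_\perp$ to determine masses is classical~\cite{PA}.
By i) and ii), $\cos\theta$ is uniform also among the decays inside the volume.
Denoting by a bar the mean over these decays, we have
\begin{equation}
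q_X^2=\tfrac32\,\overline{q_\perp^2},\qquad
E_X=\sqrt{q_X^2+m_X^2},\qquad m=q_X+E_X .
\label{eq:mass}
\end{equation}
As $\sin^2\theta$ has mean $2/3$ and variance $4/45$, a sample of $N_X$ decays gives $\delta m/m=v_X/\sqrt{20N_X}$ and $\delta E_X/E_X=v_X^2/\sqrt{20N_X}$.
We therefore regard $E_X$ as known, and define for each decay
\begin{equation}
k\equiv\frac{q_\parallel}{E_X}=b\,(1+\xi),\qquad
\E[\xi]=0,\qquad \E[\xi^2]=\frac{v^2}{3\beta^2}\equiv\nu .
\label{eq:k}
\end{equation}
Here $\xi=(v_X/\beta)\cos\theta$ is independent of $l$, and $v^2\le1$ is $v_X^2$ averaged over the branching ratios.
Thus $k$ equals the boost on average, which is all we shall need.

{\noindent\bf Production cross section.}
An NLSP crosses the volume in a proper time $T=L/b$, and decays inside it with probability $p=1-e^{-x}$, where $x=T/\tau$.
Whenever limits or errors are discussed we take $\langle b^2\rangle$ and $\langle b^{-2}\rangle$ to be finite.
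This holds at a collider if the density of the NLSP three-momentum is bounded near zero.

In terms of the total cross section $\sigma_0$, those for at least one and for two decays are
\begin{equation}
\sigma_1=\sigma_0\langle p_1+p_2-p_1p_2\rangle,\qquad
\sigma_2=\sigma_0\langle p_1p_2\rangle .
\end{equation}
For $\tau\to0$ it is $\sigma_1^2/\sigma_2\to\sigma_0$.
For $\tau\to\infty$, using $\tau p\to T$ and $\tau p\le T$, we find instead
\begin{equation}
\frac{\sigma_1^2}{\sigma_2}\to\sigma_0\,\frac{\langle T_1+T_2\rangle^2}{\langle T_1T_2\rangle},
\qquad
\frac1\tau\,\frac{\sigma_1}{\sigma_2}\to\frac{\langle T_1+T_2\rangle}{\langle T_1T_2\rangle}.
\label{eq:counts}
\end{equation}
The plateau found in Ref.~\cite{BHMYY} thus lies at a height that depends on the correlation between the two NLSPs.

No other function of $\sigma_1$ and $\sigma_2$ can avoid such a dependence.
Multiplying all boosts by a constant and dividing $\tau$ by it leaves both unchanged, so they do not determine $\tau$.
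Moreover, a model with $p_1=p_2=p$ varying from event to event has the same $\sigma_1$ and $\sigma_2$ as one with the fixed probability $\langle p^2\rangle/\langle p\rangle$ and total cross section $\sigma_0\langle p\rangle^2/\langle p^2\rangle$.
Hence they do not determine $\sigma_0$ either.

{\noindent\bf Weighted cross sections.}
To each decay inside the volume we assign the measured quantities
\begin{equation}
\phi=1-\frac lL,\qquad a=\frac kL ,
\label{eq:weights}
\end{equation}
and we set $\phi=a=0$ for an NLSP that escapes.
The combination $W=\phi+\tau a$ satisfies
\begin{equation}
\E[W]=1\qquad\mbox{for all }b,\ \mathbf n\mbox{ and }\tau .
\label{eq:unit}
\end{equation}
Indeed, Eq.~(\ref{eq:k}) allows us to replace $\tau k$ by $1/\mu$, and $1/L=-d\phi/dl$, so that
\begin{equation}
\E[W]=\int_0^L\!dl\;e^{-\mu l}\Big(\mu\phi-\frac{d\phi}{dl}\Big)
=\Big[-e^{-\mu l}\phi\Big]_0^L=1 .
\end{equation}
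The NLSPs that decay therefore account exactly for those of the same momentum that escape.

For weights $f$ and $g$ that vanish for escaping NLSPs, we define
\begin{equation}
S[f]=\sigma_0\big\langle\E[f_1+f_2]\big\rangle,\qquad
D[f,g]=\sigma_0\big\langle\E[f_1g_2+f_2g_1]\big\rangle .
\end{equation}
Both are observable: $S$ is a sum over all decays in the volume, and $D$ a sum over the double decays, each divided by the integrated luminosity $\mathcal L$.
For unit weights, $S[1]=\sigma_1+\sigma_2$ and $D[1,1]=2\sigma_2$.

Let the {\it tag} $g_i$ be any integrable function of $\omega$ and of the decay of the $i$-th NLSP, but not of the other decay.
By i) and Eq.~(\ref{eq:unit}), $\E[g_1W_2]=\E[g_1]\,\E[W_2]=\E[g_1]$ for each $\omega$.
Averaging over $\omega$ gives the sum rules
\begin{equation}
S[W]=2\sigma_0,\qquad D[g,W]=S[g].
\label{eq:rules}
\end{equation}
They are linear in $\tau$.
Moreover, $D[g,a]>0$ if $g\geq0$ and $S[g]>0$, because $\E[a]=bp/L>0$.
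Solving them we obtain our main result:
\begin{equation}
\boxed{\ \tau=\frac{S[g]-D[g,\phi]}{D[g,a]},\qquad
\sigma_0=\frac{S[\phi]+\tau\,S[a]}{2}\ }
\label{eq:main}
\end{equation}
No expansion in $1/\tau$ has been made, and nothing has been assumed about the NLSP spectra or their correlation.

The simplest tag is $g=1$.
With $N_1$ events containing at least one decay and $N_2$ containing two, Eq.~(\ref{eq:main}) gives the estimators
\begin{equation}
\hat\tau=\frac{N_1-N_2+\sum_{\rm double}\,(l_1/L_1+l_2/L_2)}
{\sum_{\rm double}\,(k_1/L_1+k_2/L_2)},\qquad
\hat\sigma_0=\frac1{2\mathcal L}\sum_{\rm decays}\Big(1+\frac{\hat\tau k-l}{L}\Big).
\label{eq:est}
\end{equation}
The first replaces $\sigma_1/\sigma_2$.
The relation to $\sigma_1^2/\sigma_2$ is seen by taking $g=W$ in Eq.~(\ref{eq:rules}), which gives $S[W]^2/(2D[W,W])=\sigma_0$ for all lifetimes.

Note that only the last relation in Eq.~(\ref{eq:mass}) uses the masslessness of the gravitino.
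Hence $\tau$ and $\sigma_0$ are also obtained when the invisible daughter is a Majorana fermion of unknown mass, such as the axino of Ref.~\cite{ATLAS}.
Note also that, if timing gives $b$ directly, one can set $k=b$; then $\nu=0$ and assumption ii) is not needed.

The choice in Eq.~(\ref{eq:weights}) is the best of its kind at long lifetimes.
Consider, at fixed $\mathbf n$, any weight $\phi(l)+\tau k\,\psi(l)$ with bounded $\phi$ and $\psi$, and let $\Psi(l)=\int_l^L\psi$.
After integration by parts, the condition of unit mean reads
\begin{equation}
\mu\int_0^L\!dl\;e^{-\mu l}(\phi-\Psi)=1-\Psi(0).
\end{equation}
The left side is an entire function of $\mu$ that vanishes at $\mu=0$.
If the condition holds on an interval of boosts, then $\Psi(0)=1$ and, by uniqueness of the Laplace transform, $\phi=\Psi$.
Thus $\psi=-\phi'$, $\phi(0)=1$ and $\phi(L)=0$.
The second moment of such a weight is
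\begin{equation}
\int_0^L\!dl\;e^{-\mu l}\Big[\mu\phi^2-2\phi\phi'+\frac{1+\nu}{\mu}\,\phi'^2\Big]
=1+\frac{1+\nu}{\mu}\int_0^L\!dl\;e^{-\mu l}\phi'^2 .
\label{eq:second}
\end{equation}
For $\mu L\to0$ one must minimize $\int\phi'^2$, and the Cauchy--Schwarz inequality selects the linear $\phi$.

{\noindent\bf Statistical errors.}
For the linear $\phi$, Eq.~(\ref{eq:second}) gives the variance of $W$ at fixed $\omega$:
\begin{equation}
V=(1+\nu)\,p/x^2 .
\label{eq:V}
\end{equation}
Let the number of produced events be Poisson distributed with mean $N_0=\mathcal L\sigma_0$.
Inserting the measured sums into Eq.~(\ref{eq:main}), we have identically
\begin{equation}
\hat\tau-\tau=\frac{\sum_{\rm events}G}{\sum_{\rm double}(g_1a_2+g_2a_1)},
\qquad G=g_1(1-W_2)+g_2(1-W_1).
\end{equation}
The terms $G$ are independent and have zero mean, and
\begin{equation}
\E[G^2]=\E[g_1^2]\,V_2+\E[g_2^2]\,V_1+2\,\E[g_1(1-W_1)]\,\E[g_2(1-W_2)] .
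\end{equation}
For bounded $g$ this has a finite average, since $V\le\tau b(1+\nu)/L$ and $b(1+\nu)\le(4b+1/b)/3$.
By the law of large numbers and the central limit theorem, $\hat\tau$ is consistent and asymptotically Gaussian as $N_0\to\infty$.
The variance of the numerator is estimated by $\sum G^2$ evaluated at $\hat\tau$, so the error too needs no model.

For $g=1$ we have $\E[g^2]=p$, $\E[g(1-W)]=-e^{-x}$ and $\tau\E[a]=p/x$.
The asymptotic error is then, for any lifetime,
\begin{equation}
\Big(\frac{\delta\tau}{\tau}\Big)^2=
\frac{\big\langle p_1p_2\big[(1+\nu_1)/x_1^2+(1+\nu_2)/x_2^2\big]+2e^{-x_1-x_2}\big\rangle}
{N_0\,\big\langle p_1p_2\,(1/x_1+1/x_2)\big\rangle^2}.
\label{eq:err}
\end{equation}
From now on $N_2=\mathcal L\sigma_2$ is the expected number of double decays.
For $\tau\to\infty$ the bound $p\le x$ justifies taking the limit inside the averages, and
\begin{equation}
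N_2\Big(\frac{\delta\tau}{\tau}\Big)^2\to K=
\frac{\langle T_1T_2\rangle}{\langle T_1+T_2\rangle^2}
\Big\langle2+(1+\nu_1)\frac{T_2}{T_1}+(1+\nu_2)\frac{T_1}{T_2}\Big\rangle .
\label{eq:K}
\end{equation}

The cross section has the same relative error in this limit.
With hats denoting measured sums, $2(\hat\sigma_0-\sigma_0)=(\hat S[W]-2\sigma_0)+(\hat\tau-\tau)\hat S[a]$, and $\tau S[a]\to2\sigma_0$.
The first term contributes a relative variance $(4+\langle V_1+V_2\rangle)/(4N_0)=O(\tau/N_0)$, negligible beside $K/N_2\propto\tau^2/N_0$.
The error on $E_X$, of order $N_1^{-1/2}$, is negligible as well.

The scaling in Eq.~(\ref{eq:K}) cannot be improved when $\sigma_0$ is unknown.
To show this, suppose that the distribution of $\omega$ is known, and that $\omega$ is even revealed in each event with a decay.
The events form a Poisson process.
With $y_i=\mu_il_i$, its intensity is proportional to $\sigma_0\,\mu_1\mu_2e^{-y_1-y_2}$ for double decays, and to $\sigma_0\,\mu_1e^{-y_1-x_2}$ when only the first NLSP decays.
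The derivatives of the log-intensity with respect to $\ln(1/\tau)$ are $s=2-y_1-y_2$ and $s=1-y_1-x_2$, while that with respect to $\ln\sigma_0$ is 1.
The Fisher information $I$ on $\ln\tau$, with $\sigma_0$ free, is therefore the minimum over a constant $s_0$ of the expected value of $\sum(s-s_0)^2$.
Choosing $s_0=1$, and using $e^{-z}(1-z)^2\le1$ for $z\ge0$ and $(y+x)^2\le2y^2+2x^2$, we get
\begin{equation}
I\le N_0\big\langle x_1x_2+2J(x_1)+2J(x_2)+2p_1x_2^2+2p_2x_1^2\big\rangle,
\qquad J(x)=\int_0^x\!dy\;y^2e^{-y}.
\end{equation}
Since $J(x)\le x^2\min(x/3,1)$, dominated convergence shows that the average of each term but the first is $o(\tau^{-2})$.
Hence $I\le N_2\,(1+o(1))$, and the Cram\'er--Rao bound gives $(\delta\tau/\tau)^2\ge(1-o(1))/N_2$ for any unbiased estimator.
Ignorance of the production kinematics and of the individual boosts thus costs at most a factor $\sqrt K$.
If $\sigma_0$ is also taken from theory, the single decays give a smaller error, but the production model is then an input.

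We can now compare with a fit that treats the decays as independent draws from a normalized single-decay distribution.
Even with known and measured boosts, its information per decay is the variance of $y$, which is at most the mean of $y^2$.
Its total information is therefore
\begin{equation}
I_{\rm fit}\le N_0\langle J(x_1)+J(x_2)\rangle=o(N_2).
\end{equation}
The ratio of our error to that of such a fit tends to zero at long lifetimes.
For a fixed $x\ll1$ there are $2N_0x$ decays with variance $x^2/12$ each, and $I_{\rm fit}\simeq N_2x/6$.
The benchmark of Ref.~\cite{BHMYY} with $m=500\,$GeV has $\tau=150\,$m and $N_2\simeq30$.
Taking $T=2\,$m for illustration, $I_{\rm fit}\simeq1/15$, so that the fit has a formal error of almost $400\%$.

In Table~\ref{tab} we evaluate Eqs.~(\ref{eq:counts}) and (\ref{eq:K}) for three solvable examples in a spherical volume.
In the first, both boosts equal 1.
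In the other two they have density proportional to $b^2e^{-b^2}$, for which $\langle b\rangle=\langle b^{-1}\rangle=2/\sqrt\pi$ and $\langle b^{-2}\rangle=2$, and are either independent or equal.
These two have identical single-particle spectra, yet both counting variables differ between them by a factor $\pi/2$.
Equation~(\ref{eq:main}) returns the true $\tau$ and $\sigma_0$ in all three.

\begin{table}[t]
\centering
\begin{tabular}{l|cccc}
\hline
boosts & $\sigma_1^2/(\sigma_2\sigma_0)$ & $\sigma_1L/(\sigma_2\tau)$ & $K$ & $\sqrt{K/30}$\\
\hline
fixed & $4$ & $2$ & $4/3$ & $21\%$\\
spread, independent & $4$ & $\sqrt\pi$ & $1/2+10/(3\pi)$ & $23\%$\\
spread, equal & $8/\pi$ & $2/\sqrt\pi$ & $3\pi/4$ & $28\%$\\
\hline
\end{tabular}
\caption{\small Long-lifetime limits for three illustrative boost distributions, with the least favorable value $v=1$.
The last column is the asymptotic error for 30 double decays; the Cram\'er--Rao bound is $18\%$.
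These are not predictions for the LHC spectrum.}
\label{tab}
\end{table}

{\noindent\bf Event selection.}
Any trigger that depends only on the prompt activity and on the tagged decay can be absorbed into $g$.
Its efficiency is then not needed for $\tau$.
If a cut on the prompt activity is applied to all sums, Eq.~(\ref{eq:main}) gives the total cross section passing that cut.

The counting variables do not share this property.
For $m=200\,$GeV and a cut $H_T>200\,$GeV on the hadronic activity, Ref.~\cite{BHMYY} finds surviving fractions of $0.23$, $0.20$ and $0.15$ for the inclusive, at-least-one-decay and two-decay samples.
At long lifetimes this raises $\sigma_1/\sigma_2$ by about $33\%$, and $\sigma_1^2/\sigma_2$ by about $16\%$ relative to the surviving $\sigma_0$.
The corresponding shifts vanish identically in Eq.~(\ref{eq:main}).
A missing-energy trigger, however, depends on both decays and is not an admissible tag.

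If each decay is reconstructed independently with a known nonzero efficiency, dividing $a$ and $\phi$ by it preserves the sum rules.
Suppose instead that an unknown constant factor $\epsilon$ remains for each decay, so that $S\to\epsilon S$ and $D\to\epsilon^2D$.
With $g=1$ and $r=D[1,\phi]/D[1,a]$, Eq.~(\ref{eq:main}) returns
\begin{equation}
\tau'=\frac{\tau+(1-\epsilon)\,r}{\epsilon},\qquad
\sigma_0'=\sigma_0+\frac{1-\epsilon}{2}\big(rS[a]-S[\phi]\big).
\end{equation}
For $\tau\to\infty$ we have $r\to\langle T_1T_2\rangle/\langle T_1+T_2\rangle$, while $S[a]$ and $S[\phi]$ are $O(1/\tau)$.
The cross section is then unaffected, whereas the lifetime requires $\epsilon$.

Backgrounds may force a veto of the region $l<l_0$.
In the remaining shell we take
\begin{equation}
\phi=\frac{L+l_0-l}{L-l_0},\qquad a=\frac{k}{L-l_0}.
\end{equation}
The same integration by parts gives
\begin{equation}
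\E[W]=\frac{Le^{-\mu l_0}-l_0e^{-\mu L}}{L-l_0}\equiv1-\Delta,
\qquad 0\le\Delta\le\frac{l_0L}{2b^2\tau^2}.
\end{equation}
The bounds follow because $\Delta$ vanishes at $\mu=0$, and $d\Delta/d\mu=l_0L(e^{-\mu l_0}-e^{-\mu L})/(L-l_0)$ lies between 0 and $l_0L\mu$.
There is thus no correction of first order in $1/\tau$.
For the cylinder of Ref.~\cite{BHMYY} ($L<3.54\,$m), its shortest benchmark lifetime ($\tau=33\,$m) and $l_0=0.3\,$m, we find $\Delta<5\times10^{-4}/b^2$.

If $\bar\Delta$ is the mean of $\Delta$ over the partners of the tagged decays, weighted by $g$, then $D[g,W]=(1-\bar\Delta)S[g]$.
The value $\tau'$ returned by Eq.~(\ref{eq:main}) therefore obeys
\begin{equation}
\frac{\tau}{\tau'}=1-\frac{\bar\Delta\,S[g]}{S[g]-D[g,\phi]} .
\end{equation}
This also covers directions with no instrumentation, for which $\Delta=1$.
The fraction of NLSPs emitted in such directions must still come from a model; neglecting it overestimates the lifetime.

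{\noindent\bf Summary.}
Event counts alone determine neither the lifetime nor the total cross section of long-lived Higgsino pairs, unless the production kinematics are assumed.
We have shown that the weights in Eq.~(\ref{eq:weights}) determine both, through Eq.~(\ref{eq:main}), exactly and for all lifetimes.
The only inputs are the decay vertices and the boson momenta.
At long lifetimes the relative error is $\sqrt{K/N_2}$, within a factor $\sqrt K$ of the best attainable with unknown cross section.

Since Eq.~(\ref{eq:mass}) gives the mass separately, the cross section is no longer needed to measure it.
Comparing the measured $\sigma_0$ with the Drell--Yan prediction becomes a test of the Higgsino hypothesis.
Through Eq.~(\ref{eq:F}), the errors in Table~\ref{tab} correspond to $5$--$7\%$ on $\sqrt{\langle F\rangle}$.

The method asks more of the detector than counting does, as vertices and momenta must be reconstructed.
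Our errors are asymptotic in the number of events and neglect backgrounds and resolution.
The precision attainable at ATLAS and CMS remains to be established by a detector-level study.

\end{document}
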